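\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Beyond the Square Root: Order-Optimal Local Guarantees for Convolutional Basis Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the convolutional sparse model, a signal is a combination of shifts of $m$ filters of length $n$. Papyan, Sulam and Elad proved that Basis Pursuit recovers the coefficients when each stripe of them has fewer than $\frac12(1+1/\mu)$ non-zeros, where $\mu$ is the mutual coherence. This number is always $O(\sqrt n)$. We show that random filters allow $cn/\log(mn)$ non-zeros per stripe. The guarantee holds for all codes and all signal lengths at once, and it is stable under noise. When $m\ge n^a$ for a fixed $a>0$, no choice of filters improves it by more than a constant factor. For stable recovery with random filters, its order is sharp for every $m\ge2$. We also show that the rate $n/\log m$ of unstructured dictionaries is impossible for fixed $m$. The main tool is a short description of the spectrum of a concentrated function, which also removes the $\log\log$ factor from Talagrand's selection theorem for the characters of a cyclic group.
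\end{abstract}

\section{Introduction}

Convolutional sparse coding represents a signal of length $N$ as $X=D\Gamma$, where the columns of $D$ are all the shifts of $m$ filters of length $n$. Since $N$ may be much larger than $n$, a useful guarantee should limit the local density of $\Gamma$ and leave its total number of non-zeros free.

Papyan, Sulam and Elad \cite{PSE} gave such a guarantee. They introduced $\|\Gamma\|_{0,\infty}$, the largest number of non-zeros that contribute to one patch of length $n$. They proved that Basis Pursuit (BP) and Orthogonal Matching Pursuit (OMP) recover $\Gamma$ whenever
\begin{equation}\label{eq:old}
\|\Gamma\|_{0,\infty}<\tfrac12\left(1+1/\mu(D)\right).
\end{equation}
For $m\ge2$ the Welch bound gives $\mu(D)\ge1/(2\sqrt n)$, so \eqref{eq:old} never admits more than $\sqrt n+\frac12$ non-zeros. Their experiments show recovery far beyond this point. This leaves three questions:
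\begin{enumerate}
\item Can BP recover \emph{every} code whose local sparsity is nearly linear in $n$?
\item What is the best possible order, logarithms included?
\item Does shift invariance cost anything, compared with the order $n/\log m$ of an unstructured $n\times mn$ dictionary?
\end{enumerate}
We prove that random filters allow $\|\Gamma\|_{0,\infty}\le cn/\log(mn)$. This answers the first question, and it answers the second whenever $m$ is at least a fixed power of $n$. For the third, we prove that no filters at all allow a fixed fraction of $n$, even when $m=2$.

Section \ref{sec:prior} reviews earlier results and Section \ref{sec:model} fixes notation. Section \ref{sec:local} presents the local inequality behind the analysis. Section \ref{sec:main} derives the recovery theorem and states its converses, and Section \ref{sec:end} lists what remains open. The longer proofs are in the appendices.

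\section{Earlier Guarantees -- Preliminaries}\label{sec:prior}

To our knowledge, \eqref{eq:old} and its shift-dependent refinement in \cite{PSE} are the best available uniform guarantees in terms of $\|\Gamma\|_{0,\infty}$. Murray and Tanner \cite{MT} obtain a scaling with $\mu^{-2}$, but in an average-case model with random signs.

Random filters have been studied under a bound $s$ on the \emph{total} sparsity \cite{RN,GZ}. For subsampled random convolutions of length $n$, order $s\log^2s\log^2n$ measurements suffice \cite{KMR}. With random sampling locations, \cite{MRW} reaches the optimal order for $s\lesssim\sqrt{n/\log n}$ and loses several logarithms above it.

The sharpest related estimates concern bounded orthonormal systems with $M$ elements. A proportion of the elements can be selected so that $\|f\|_{L^2}\le C\sqrt{\log M\log\log M}\,\|f\|_{L^1}$ on their span \cite{T98,BIK3}. Burstein, Iosevich and Krause ask in \cite{BIK3} whether the factor $\log\log M$ can be removed. They also prove the restricted isometry property for $Cs\log(2s)\log(2eM/s)$ random Fourier samples \cite{BIK2}. At a constant sampling rate, this allows $s$ of order $M/(\log M\log\log M)$. Their bound is sharp for Walsh matrices in a range of parameters \cite{BL}. We avoid the extra logarithm by using the arithmetic of cyclic groups.

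\section{The Convolutional Sparse Model}\label{sec:model}

Let $d_1,\dots,d_m\in\mathbb R^n$ be unit vectors, with $m\ge2$, and let $N\ge2n-1$. For $\Gamma=(\Gamma_i(t))_{i\le m,\,t\in\Z_N}$, put
\[
(D\Gamma)(r)=\sum_{i=1}^m\sum_{u=0}^{n-1}d_i(u)\Gamma_i(r-u).
\]
The operator $R_p$ extracts the patch at positions $p,\dots,p+n-1$. This patch depends only on the \emph{stripe} $\gamma_p=(\Gamma_i(p+t))_{i\le m,\,|t|<n}$. We write $R_pD\Gamma=\Omega\gamma_p$, where the \emph{stripe dictionary} $\Omega$ does not depend on $p$ or $N$. As in \cite{PSE},
\[
\|\Gamma\|_{0,\infty}=\max_p\|\gamma_p\|_0,
\]
and the same notation is used for supports. BP minimizes $\|\Gamma\|_1$ subject to $D\Gamma=X$. The problem $P_{0,\infty}$ minimizes $\|\Gamma\|_{0,\infty}$ under the same constraint.

Put $h=\lfloor n/2\rfloor$. The \emph{core} $x^\circ$ of a stripe vector $x$ is its restriction to $|t|\le h$. By \emph{random filters} we mean independent uniform unit vectors. Logarithms are natural, and $c,C$ denote positive absolute constants that may change from line to line.

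\section{From Global to Local Analysis}\label{sec:local}

\subsection{A Local Inequality}

The atoms at the two ends of a stripe barely meet the patch, so $\Omega$ cannot control a whole stripe. It does control the core, up to errors that can be absorbed when the stripes are summed.

\begin{thm}[Stripe inequality]\label{thm:stripe}
Let the filters be random and let $1\le s\le cn/\log(mn)$. With probability at least $1-2e^{-cn/s}$, every stripe vector $x$ satisfies
\begin{equation}\label{eq:stripe}
\|x^\circ\|_2\le\tfrac14\left(\|x\|_2+\|x\|_1/\sqrt s\right)+C\|\Omega x\|_2 .
\end{equation}
\end{thm}

\subsection{Describing the Spectrum of a Concentrated Function}

The proof of Theorem \ref{thm:stripe} rests on the fact that a concentrated function has many large Fourier coefficients whose locations are cheap to specify.

Equip $\Z_M$, $M\ge2$, with the uniform probability measure, which defines $L^p$ and $\ip{\cdot,\cdot}$. The functions
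\[
e_j(t)=\cos(2\pi jt/M)+\sin(2\pi jt/M),\qquad j\in\Z_M,
\]
form a real orthonormal basis with $|e_j|\le\sqrt2$. For a parameter $L$, define the levels
\[
\eta_\ell=2^{-\ell}\sqrt{2/L},\qquad 1\le\ell\le\ell_*=\lceil\log_2M\rceil .
\]
Note that $\sum_\ell\eta_\ell^2\le1/L$.

A \emph{record} is a word in a prefix-free code, and its length $|\omega|$ is measured in nats. Thus $\sum_\omega e^{-|\omega|}\le1$, and the entropy of a random record is at most its expected length. We write $\omega_{\le\ell}$ for the concatenation of $\omega_1,\dots,\omega_\ell$, which is again a record.

\begin{thm}[Short descriptions of spectra]\label{thm:desc}
There is an absolute constant $c_0>0$ with the following property. Let $\rho>0$ and $L\ge C_\rho\log M$. Let $f$ be real, with $\|f\|_{L^2}=1$ and $\|f\|_{L^1}\le L^{-1/2}$, and put $a_j=\ip{f,e_j}$. Then there are records $\omega_\ell$ and disjoint sets $\Lambda_\ell\subset\Z_M$ such that $\omega_{\le\ell}$ determines $\Lambda_\ell$, by a rule depending only on $L$ and $M$, and
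\begin{equation}\label{eq:desc}
|a_j|>\eta_\ell/2\ \ (j\in\Lambda_\ell),\qquad
\sum_\ell\eta_\ell^2|\Lambda_\ell|\ge c_0,\qquad
\sum_\ell\eta_\ell^2|\omega_{\le\ell}|\le\rho .
\end{equation}
\end{thm}

The entropic descent of \cite{BIK2,BIK3} makes a factor $\log L$ too many corrections to give this result directly, because each correction costs about $\log M$ nats. We first confine the spectrum to short lists, and then run their descent inside the lists, where a correction costs only about $\log L$. The construction of the lists is the new step.

\begin{cor}[Selection of cyclic characters]\label{cor:sel}
Fix $0<\delta<1$, and let $I$ contain each element of $\Z_M$ independently with probability $\delta$. With probability at least $1-1/M$, every $f$ whose Fourier transform is supported in $I$ satisfies $\|f\|_{L^2}\le C_\delta\sqrt{\log M}\,\|f\|_{L^1}$.
\end{cor}

\section{Theoretical Study of Ideal and Corrupted Signals}\label{sec:main}

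\subsection{Recovery Guarantees for Basis Pursuit}

\begin{thm}[Global BP recovery at nearly linear stripe sparsity]\label{thm:main}
Let the filters be random and let
\[
1\le k\le\frac{cn}{\log(mn)} .
\]
With probability at least $1-2e^{-cn/k}$, the following hold for all $N\ge2n-1$.
\begin{enumerate}
\item[a)] Every $\Gamma$ with $\|\Gamma\|_{0,\infty}\le k$ is the unique solution of BP, and of $P_{0,\infty}$, for the signal $D\Gamma$.
\item[b)] Let $\Gamma$ be arbitrary and $\|Y-D\Gamma\|_2\le\varepsilon$. Let $\hat\Gamma$ have minimal $\ell_1$ norm subject to $\|Y-D\hat\Gamma\|_2\le\varepsilon$. Then for every support $T$ with $\|T\|_{0,\infty}\le k$,
\begin{equation}\label{eq:stable}
\frac1N\sum_p\|\hat\gamma_p-\gamma_p\|_2\le C\varepsilon\sqrt{\frac nN}+\frac{2n}{N\sqrt k}\,\|\Gamma_{T^c}\|_1 .
\end{equation}
\end{enumerate}
\end{thm}

Each term in \eqref{eq:stable} is a local average. In particular, $\varepsilon\sqrt{n/N}$ bounds the root mean square of the noise norm over patches.

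\begin{proof}
Assume \eqref{eq:stripe} with $s=16k$, an event that does not involve $N$. Let $\Delta=\hat\Gamma-\Gamma$ have stripes $\delta_p$, and put
\[
S_2=\sum_p\|\delta_p\|_2,\qquad S_1=\sum_p\|\delta_p\|_1=(2n-1)\|\Delta\|_1 .
\]
The cores at $p-h$ and $p+h$ cover the stripe at $p$, so $S_2\le2\sum_p\|\delta_p^\circ\|_2$. Also $\sum_p\|R_pD\Delta\|_2\le\sqrt{Nn}\,\|D\Delta\|_2\le2\varepsilon\sqrt{Nn}$. Summing \eqref{eq:stripe} over $p$ and absorbing $S_2/2$ gives
\[
S_2\le S_1/(4\sqrt k)+C\varepsilon\sqrt{Nn}.
\]
From $\|\hat\Gamma\|_1\le\|\Gamma\|_1$ we get $\|\Delta\|_1\le2\|\Delta_T\|_1+2\|\Gamma_{T^c}\|_1$. Cauchy--Schwarz on each stripe gives $(2n-1)\|\Delta_T\|_1\le\sqrt k\,S_2$. Hence $S_1\le2\sqrt k\,S_2+4n\|\Gamma_{T^c}\|_1$, and substitution proves b).

Taking $\varepsilon=0$ proves the claim for BP in a). Two codes of stripe sparsity at most $k$ with the same image are then both the unique BP solution, so they coincide.
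\end{proof}

\subsection{Limits of Recovery}

\begin{thm}[Upper bounds on the admissible sparsity]\label{thm:limits}
In a) and b), the filters and $N\ge2n-1$ are arbitrary, and BP is assumed to recover every $\Gamma$ with $\|\Gamma\|_{0,\infty}\le k$.
\begin{enumerate}
\item[a)] If $k\ge2$, then $k\le Cn/\log m$.
\item[b)] For each $0<\theta<\frac12$, we have $k<24\theta n$ once $n\ge n_0(\theta)$.
\item[c)] For each $A>0$ there is $C_A$ with the following property. If the filters are random, $n\ge C_A$ and $k\ge C_An/\log n$, then with probability at least $0.9$ the bound \eqref{eq:stable} with $C=A$ fails for $N=2n$.
\end{enumerate}
\end{thm}

By a), Theorem \ref{thm:main} has the optimal order among all dictionaries when $m\ge n^a$. By a) and c), the order $n/\log(mn)$ is the threshold for stable recovery with random filters, for every $m\ge2$. By b), the unstructured order $n/\log m$ cannot be reached when $m$ is fixed.

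\section{Conclusion and Future Work}\label{sec:end}

With random filters, BP tolerates order $n/\log(mn)$ non-zeros per stripe, where coherence gives order $\sqrt n$. Unlike \eqref{eq:old}, the result does not certify a given dictionary, and its constants are not optimized. The following questions remain open here.
\begin{itemize}
\item For $m=n^{o(1)}$, the best order for exact recovery lies between $n/\log n$ and $\min\{n/\log m,\,o(n)\}$. We do not determine it.
\item The bound \eqref{eq:stable} controls the mean stripe error. A bound on the worst stripe would be preferable.
\item We do not treat OMP or other greedy methods.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{PSE} V. Papyan, J. Sulam and M. Elad, ``Working locally thinking globally: Theoretical guarantees for convolutional sparse coding,'' arXiv:1707.06066.
\bibitem{MT} M. Murray and J. Tanner, ``Towards an understanding of CNNs: Analysing the recovery of activation pathways via deep convolutional sparse coding,'' arXiv:1806.09888.
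\bibitem{RN} J. Romberg and R. Neelamani, ``Sparse channel separation using random probes,'' arXiv:1002.4222.
\bibitem{GZ} A. Gilbert, Y. Zhang, K. Lee, Y. Zhang and H. Lee, ``Towards understanding the invertibility of convolutional neural networks,'' arXiv:1705.08664.
\bibitem{KMR} F. Krahmer, S. Mendelson and H. Rauhut, ``Suprema of chaos processes and the restricted isometry property,'' arXiv:1207.0235.
\bibitem{MRW} S. Mendelson, H. Rauhut and R. Ward, ``Improved bounds for sparse recovery from subsampled random convolutions,'' arXiv:1610.04983.
\bibitem{T98} M. Talagrand, ``Selecting a proportion of characters,'' \emph{Israel J. Math.}, vol. 108, 1998.
\bibitem{BIK3} W. Burstein, A. Iosevich and B. Krause, ``A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems,'' arXiv:2610.39025.
\bibitem{BIK2} W. Burstein, A. Iosevich and B. Krause, ``Fourier ratio and restricted isometry via entropic descent,'' arXiv:2609.22568.
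\bibitem{BL} J. B{\l}asiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao, ``An improved lower bound for sparse reconstruction from subsampled Walsh matrices,'' \emph{Discrete Analysis}, 2023.
\bibitem{Fo} J. Forster, ``A linear lower bound on the unbounded error probabilistic communication complexity,'' \emph{J. Comput. Syst. Sci.}, vol. 65, 2002.
\bibitem{Gr} B. Green, ``Counting sets with small sumset, and the clique number of random Cayley graphs,'' \emph{Combinatorica}, vol. 25, 2005.
\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, ``Improved rank bounds for design matrices and a new proof of Kelly's theorem,'' arXiv:1211.0330.
\bibitem{MSZ} A. Mudgal, C. Schildkraut and D. Zakharov, ``Additive energy, Freiman's lemma, and an edge-isoperimetric problem on the boolean cube,'' arXiv:2611.04644.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
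\bibitem{RZ} D. Russo and J. Zou, ``Controlling bias in adaptive data analysis using information theory,'' in \emph{Proc. AISTATS}, 2016.
\bibitem{T96} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.
\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{HKW} H. Halpern, V. Kaftal and G. Weiss, ``Matrix pavings and Laurent operators,'' \emph{J. Operator Theory}, vol. 16, 1986.
\end{thebibliography}

\appendices

\section{On Short Descriptions of Spectra}

Let $f$ be as in Theorem \ref{thm:desc}. The \emph{energy} of a set of indices is the sum of $a_j^2$ over it. Define
\[
A_\ell=\{j:\eta_\ell<|a_j|\le2\eta_\ell\},\qquad
A_{\le\ell}=\bigcup_{\ell'\le\ell}A_{\ell'},\qquad
\nu_\ell=\eta_\ell\sum_{j\in A_{\le\ell}}|a_j| .
\]
Geometric summation gives $\sum_\ell\nu_\ell\le2$, and clearly $|A_{\le\ell}|\le\eta_\ell^{-2}$. Since $|a_j|\le\sqrt{2/L}=2\eta_1$, the indices in no $A_\ell$ have energy at most $M\eta_{\ell_*}^2\le\frac1{10}$.

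Put $\tau_\ell=L\eta_\ell/B$, where $B$ is a large absolute constant. We take $L\ge\log M$, and $L$ large after $B$ is fixed. In Lemmas \ref{lem:head} and \ref{lem:tail}, the constants $C$ do not depend on $B$.

\subsection{Large Coefficients}

We begin with a degenerate form of Forster's radial isotropic position \cite{Fo}.

\begin{lemma}\label{lem:scale}
Let $v_j$ be finitely many vectors in a Euclidean space, and let $p_j>0$. There is a matrix $Q\succeq0$ with $\dim\ker Q\le\sum_jp_j$ such that the vectors $u_j=Q^{1/2}v_j$ satisfy
\[
\sum_{u_j\ne0}p_j\,u_ju_j^T/\|u_j\|_2^2\preceq I .
\]
\end{lemma}

\begin{proof}
Maximize $\sum p_j\log t_j-\log\det(I+\sum t_jv_jv_j^T)$ over $0<t_j\le T$, and put $Q_T=(I+\sum t_jv_jv_j^T)^{-1}$ at a maximizer. Differentiation gives $t_jv_j^TQ_Tv_j\le p_j$, with equality if $t_j<T$. Hence $\operatorname{tr}(I-Q_T)\le\sum p_j$.

Let $Q$ be a subsequential limit as $T\to\infty$. Then $0\preceq Q\preceq I$, so $\dim\ker Q\le\operatorname{tr}(I-Q)\le\sum p_j$. If $u_j\ne0$, then $t_j$ stays bounded, and so it tends to $p_j/\|u_j\|_2^2$. Now pass to the limit in $\sum t_jQ_T^{1/2}v_jv_j^TQ_T^{1/2}=I-Q_T\preceq I$.
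\end{proof}

The next proof records additive relations together with a few free parameters, as in the counting of sets by Freiman dimension \cite{Gr}. Related links between dimension and additive structure appear in \cite{DSW,MSZ}.

\begin{lemma}\label{lem:head}
For each level with $\eta_\ell\ge L^{-4}$ there is a record of length at most
\[
C\nu_\ell\eta_\ell^{-2}\left(BL^{-1}\log M+L^{-1/10}\log L\right)+C\log M
\]
that determines a list $S_\ell\subset\Z_M$ with $|S_\ell|\le CL^{24}$. The union $U$ of the sets $A_\ell\setminus S_\ell$ over these levels has energy at most $\frac1{10}$.
\end{lemma}

\begin{proof}
Call an ordered quadruple \emph{resonant} if $\pm j_1\pm j_2\pm j_3\pm j_4\equiv0\pmod M$ for some signs. The \emph{weight} of a tuple is the product of the corresponding $|a_j|$. By Cauchy--Schwarz for each sign pattern:
\begin{center}
$(*)$\quad the pairs that complete two given entries to a resonant quadruple have total weight at most $8$.
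\end{center}
Fix a level. In Steps 1--3 all quadruples are resonant and have entries in $A_{\le\ell}$, a set of size at most $L^8$.

\emph{Step 1: generators.} Put each $j\in A_{\le\ell}$ into $G$ independently, with probability $\min\{1,L^{-1/10}|a_j|/\eta_\ell\}\ge L^{-1/10}$. Call $j$ \emph{light} if this probability is less than $1$, so that $|a_j|<L^{1/10}\eta_\ell$. Let $A'$ consist of the $j\in A_{\le\ell}$ of the form $\pm g_1\pm g_2\pm g_3$ with $g_1,g_2,g_3\in G$.

Given $j\in A_{\le\ell}$, consider the triples that complete it to a quadruple. If one of them has no light entry, then $j\in A'$ surely. Otherwise choose a maximal family of triples in which no two share a light entry. There are two cases.
\begin{itemize}
\item The family has at least $L^{1/2}$ members. Then $\Pr(j\notin A')\le(1-L^{-3/10})^{L^{1/2}}\le e^{-L^{1/5}}$.
\item It has fewer. Then every triple contains one of at most $3L^{1/2}$ light indices, and by $(*)$ the triples have total weight at most $72L^{3/5}\eta_\ell$.
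\end{itemize}
By Markov's inequality and a union bound, we can fix $G$ with $|G|\le2L^{-1/10}\nu_\ell\eta_\ell^{-2}$ such that every $j\notin A'$ is in the second case. The quadruples with an entry outside $A'$ then have total weight at most $288L^{3/5}\nu_\ell$.

\emph{Step 2: the record.} List the elements of $G$, as integers in $[0,M)$, in a vector $\mathbf g$. For $j\in A'$ fix $z_j\in\Z^{|G|}$ with $\|z_j\|_1\le3$ and $z_j\cdot\mathbf g\equiv j$. Each quadruple in $A'$, with its signs, gives a \emph{relation} $r=\pm z_{j_1}\pm z_{j_2}\pm z_{j_3}\pm z_{j_4}$. Here $\|r\|_1\le12$, and $r\cdot\mathbf g/M$ is an integer in $[-12,12]$.

Let $\mathcal R$ be the real span of the relations, and let $v_j$ be the projection of $z_j$ on $\mathcal R^\perp$. Apply Lemma \ref{lem:scale} with $p_j=|a_j|/\tau_\ell$, so that $\sum p_j\le B\nu_\ell/(L\eta_\ell^2)$. Let $\mathcal R'$ be spanned by $\mathcal R$ and the $z_j$ with $u_j=0$. It has a basis consisting of at most $|G|$ relations and at most $\sum p_j$ of the vectors $z_j$.

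Record $|G|$, this basis, and the inner products of the basis vectors with $\mathbf g$. A relation costs $O(\log L)$ and a vector $z_j$ costs $O(\log M)$, which gives the stated length. The record determines $z\cdot\mathbf g$ for all $z\in\mathcal R'$. Let $S_\ell$ be the set of residues of $z\cdot\mathbf g$ over integer vectors $z\in\mathcal R'$ with $\|z\|_1\le3$. It has at most $(2L^8+1)^3$ elements, and it contains every $j\in A'$ with $u_j=0$.

\emph{Step 3: the missed quadruples.} Call $j,j'\in A'$ \emph{close} if $u_j,u_{j'}\ne0$ and $|u_j\cdot u_{j'}|\ge\frac13\|u_j\|_2\|u_{j'}\|_2$. We allow $j=j'$. By Lemma \ref{lem:scale}, the $j'$ close to a given $j$ satisfy $\sum p_{j'}\le9$. So the close pairs have total weight at most $9\tau_\ell\nu_\ell/\eta_\ell=9L\nu_\ell/B$.

For a quadruple in $A'$ with an entry outside $S_\ell$, a signed sum of the four vectors $u_j$ vanishes, and not all four are zero. The longest is then close to one of the other three. By $(*)$ and Step 1, the quadruples with an entry outside $S_\ell$ have total weight at most $C(L/B+L^{3/5})\nu_\ell$.

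\emph{Step 4: summing the levels.} Put $f_U=\sum_{j\in U}a_je_j$. The mean of a product of four basis functions is at most $4$ in modulus, and it vanishes unless the indices are resonant. Each resonant quadruple in $U$ is counted in Step 3 at the level of its smallest coefficient. Therefore $\|f_U\|_{L^4}^4\le C(L/B+L^{3/5})$. Since $\|f\|_{L^{4/3}}\le\|f\|_{L^1}^{1/2}\|f\|_{L^2}^{1/2}\le L^{-1/4}$,
\[
\sum_{j\in U}a_j^2=\ip{f,f_U}\le C\left(B^{-1}+L^{-2/5}\right)^{1/4}\le\tfrac1{10}.\qedhere
\]
\end{proof}

\subsection{Small Coefficients}

For the remaining levels we use three sparse random approximations, in the manner of Maurey's empirical method. We cite the following inequality \cite[Theorem 6.7]{BLM}. Let $X$ be a function of independent two-valued variables. If, at every point, the squares of the changes in $X$ caused by flipping one variable sum to at most $v$, then
\begin{equation}\label{eq:conc}
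\Pr(|X-\E X|>t)\le2e^{-t^2/(2v)} .
\end{equation}

\begin{lemma}\label{lem:tail}
For each level with $\eta_\ell<L^{-4}$ there is a random record of expected length at most $C(B\nu_\ell\eta_\ell^{-2}L^{-1}+1)\log M$ that determines a list $S_\ell$ with $|S_\ell|\le CL^2\eta_\ell^{-2}$. Let $\mathcal E$ be the energy of $\bigcup A_\ell$ over these levels. Then $\bigcup(A_\ell\cap S_\ell)$ has expected energy at least $c_1(\mathcal E-\frac3{10})$, where $0<c_1\le1$ is absolute.
\end{lemma}

\begin{proof}
\emph{Step 1: a nonlinear function detects most indices.} Let $\Phi(z)=\int_0^zr\tanh^2(r/\sqrt L)\,dr$, and let $\kappa>0$ be a small absolute constant. Start from the zero function and go through the levels in increasing order. Put
\[
F_\ell=F_{\ell-1}+\sum_{j\in A_\ell}\theta_ja_je_j,
\]
where $\theta\in[0,1]^{A_\ell}$ minimizes $\int\Phi(F_\ell)-\kappa\sum_{j\in A_\ell}\theta_ja_j^2$. Comparison with $\theta=0$ shows that the last function $F_*$ satisfies $\int\Phi(F_*)\le\kappa$.

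We have $z^2\le C\Phi(z)$ for $|z|\ge\sqrt L/20$. Splitting at this height gives
\[
\sum\theta_ja_j^2=\ip{f,F_*}\le\tfrac1{20}+C\sqrt\kappa\le\tfrac1{10},
\]
which fixes $\kappa$. So the sets $W_\ell=\{j\in A_\ell:\theta_j<1\}$ have total energy at least $\mathcal E-\frac1{10}$. For $j\in W_\ell$, the derivative in $\theta_j$ is non-negative, whence
\begin{equation}\label{eq:kkt}
|\ip{w_\ell F_\ell,e_j}|\ge\kappa\eta_\ell,\qquad w_\ell=\tanh^2(F_\ell/\sqrt L).
\end{equation}

\emph{Step 2: the record.} Fix a level and drop the index $\ell$. The function $F$ has at most $\eta^{-2}$ non-zero coefficients, their moduli sum to at most $\nu/\eta$, and $\|F\|_{L^2}\le1$. Round each coefficient $b$, independently and without bias, to one of the two neighbouring multiples of $\tau$. The result has expected modulus $|b|$ and variance at most $\tau|b|$.

Let $F^{(1)},F^{(2)},F^{(3)}$ be three independent roundings. Each is $\tau$ times a sum of signed basis functions, with at most $B\nu/(L\eta^2)$ terms in expectation. Recording the terms gives the stated length. Define
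\[
w'=\tanh(F^{(1)}/\sqrt L)\tanh(F^{(2)}/\sqrt L),\qquad
S=\{j:|\ip{w'F^{(3)},e_j}|\ge\kappa\eta/4\}.
\]
Since $\|F^{(3)}\|_{L^2}\le1+\tau/\eta\le1+L$, Parseval's identity bounds $|S|$ as claimed.

\emph{Step 3: $w'$ is close to $w$.} Put $\delta=\tau/\sqrt L\le L^{-7/2}$. At each point, $Z=(F^{(1)}-F)/\sqrt L$ is a sum of independent centered terms. They are bounded by $\sqrt2\delta$ and have total variance at most $2\nu/B$. Hence $\E\|(w'-w)F\|_{L^2}^2\le8\nu/B$. By \eqref{eq:kkt} and Parseval, the $j\in W$ that violate
\begin{equation}\label{eq:vis}
|\ip{w'F,e_j}|\ge\kappa\eta/2
\end{equation}
have expected energy at most $128\nu/(\kappa^2B)$. For large $B$, these losses sum over the levels to at most $\frac1{10}$.

\emph{Step 4: multiplication by $w'$ has small matrix entries.} Reverse the signs of the terms of $Z$ one at a time. This preserves their first two moments, so Taylor's formula gives $|\E\tanh Z-\E\tanh(-Z)|\le C\delta$. As $\tanh$ is odd and $1$-Lipschitz,
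\[
|\E\tanh(F^{(1)}/\sqrt L)|\le|F|/\sqrt L+C\delta .
\]
Squaring and integrating gives $\|\E w'\|_{L^1}\le C/L$.

Flipping the rounding of coefficient $q$ in $F^{(1)}$ changes $\ip{w'e_i,e_j}$ by at most
\[
\delta\,\big|\ip{\tanh'(F^{(1)}/\sqrt L)\tanh(F^{(2)}/\sqrt L)\,e_ie_j,\,e_q}\big|+C\delta^2,
\]
and likewise for $F^{(2)}$. By Bessel's inequality, the squares of these changes sum to at most $C(\delta^2+\eta^{-2}\delta^4)\le CL^{-6}$. Apply \eqref{eq:conc} with $t=1/L$ to each of the $M^2\le e^{2L}$ pairs $(i,j)$. With probability at least $\frac9{10}$,
\begin{equation}\label{eq:entries}
|\ip{w'e_i,e_j}|\le C/L\quad\text{for all }i,j .
\end{equation}

\emph{Step 5: anti-concentration.} Condition on $w'$, and suppose that \eqref{eq:vis} holds for $j$ and that \eqref{eq:entries} holds. Then $X=\ip{w'F^{(3)},e_j}$ has $|\E X|\ge\kappa\eta/2$. Moreover, $X-\E X$ is a sum of independent centered terms bounded by $C\tau/L=C\eta/B$, which is at most $|\E X|$ for large $B$. Expanding the fourth moment gives $\E X^4\le C(\E X^2)^2$.

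By the Paley--Zygmund inequality, $|X|\ge|\E X|/2$ with probability at least $c_1$, and in that case $j\in S$. Steps 1, 3 and 4 each lose at most $\frac1{10}$ of expected energy, which proves the lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:desc} and Corollary \ref{cor:sel}}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
Fix $B$. By Lemmas \ref{lem:head} and \ref{lem:tail}, the union of $A_\ell\cap S_\ell$ over all levels has expected energy at least $c_1/2$. Its energy never exceeds $1$, so it is at least $c_1/4$ with probability at least $c_1/4$. By Markov's inequality, we can fix such an outcome whose records $\omega'_\ell$ also satisfy
\[
\sum_\ell\eta_\ell^2|\omega_\ell'|\le C\left(L^{-1}\log M+L^{-1/10}\log L\right).
\]

We prune the lists with the entropic descent of \cite{BIK2,BIK3}. On $\Z_M\times\{\pm1\}$ with uniform measure, consider the probability density
\[
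\pi(t,\sigma)=2\sqrt L\,(\sigma f(t))_++1-\sqrt L\,\|f\|_{L^1}.
\]
It satisfies $\int\pi\sigma e_j=\sqrt L\,a_j$, and $\KL(\pi\|1)\le\log\int\pi^2\le\log(CL)$.

Start with the density $q=1$, and visit the pairs $(\ell,j)$ with $j\in S_\ell$ in lexicographic order. Predict $\tilde a_j=L^{-1/2}\int q\sigma e_j$, and declare an \emph{error} if $|\tilde a_j-a_j|>\eta_\ell/4$. At an error, multiply $q$ by $\exp(\pm\lambda\sigma e_j)$ and renormalize, where $\lambda=\sqrt L\eta_\ell/8$ and the sign is that of $a_j-\tilde a_j$. By Hoeffding's lemma, $\KL(\pi\|q)$ decreases by at least $\lambda\sqrt L\eta_\ell/4-\lambda^2=L\eta_\ell^2/64$. The number $E_\ell$ of errors at level $\ell$ therefore obeys
\[
\sum_\ell\eta_\ell^2E_\ell\le64L^{-1}\log(CL).
\]

Form $\omega_\ell$ by appending to $\omega'_\ell$ the number $E_\ell$ and the positions of the errors within $S_\ell$. For each error, also record its sign and whether its index lies in $A_\ell$. We have $\binom{|S_\ell|}{E_\ell}\le L^{26E_\ell}\exp(L^{-26}|S_\ell|)$ and $|S_\ell|\le CL^{24}\eta_\ell^{-2}$. So the added length is at most $C(E_\ell\log L+L^{-2}\eta_\ell^{-2}+\log M)$. Consequently
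\[
\sum_\ell\eta_\ell^2|\omega_{\le\ell}|\le\tfrac43\sum_\ell\eta_\ell^2|\omega_\ell|\le C\left(L^{-1}\log M+L^{-1/10}\log L\right)\le\rho .
\]

From $\omega_{\le\ell}$ one can replay all predictions through level $\ell$. Let $\Lambda'_\ell$ consist of the errors at level $\ell$ that lie in $A_\ell$, together with the non-errors at that level that have $|\tilde a_j|>3\eta_\ell/4$. Then
\[
A_\ell\cap S_\ell\subset\Lambda'_\ell\subset\{j:|a_j|>\eta_\ell/2\}.
\]
Put $\Lambda_\ell=\Lambda'_\ell\setminus\bigcup_{\ell'<\ell}\Lambda'_{\ell'}$. Each $j\in A_\ell\cap S_\ell$ lies in some $\Lambda_{\ell'}$ with $\eta_{\ell'}\ge|a_j|/2$. Thus \eqref{eq:desc} holds with $c_0=c_1/16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sel}]
Define $\lambda>0$ by $e^{-2\lambda}=1-(1-\delta)^2$. A fixed set $\Lambda$ lies in $I\cup(-I)$ with probability at most $e^{-\lambda|\Lambda|}$. Take $\rho=c_0\lambda/2$, and let $L$ be a large multiple of $\log M$.

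Suppose that $f$ has spectrum in $I$ and $\|f\|_{L^2}>\sqrt{2L}\,\|f\|_{L^1}$. Theorem \ref{thm:desc} applies to its normalized real or imaginary part, and it yields sets $\Lambda_\ell\subset I\cup(-I)$. Since $\sum\eta_\ell^2(|\omega_{\le\ell}|+\rho L)\le2\rho$, some level has $\lambda|\Lambda_\ell|\ge|\omega_{\le\ell}|+\rho L$. A union bound over levels and records shows that this has probability at most $\ell_*e^{-\rho L}\le1/M$.
\end{proof}

\section{Proof of the Stripe Inequality}

\subsection{Reduction to a Gaussian Event}

Let $g=(g_i(u))$ be standard Gaussian, and let $\Omega_g$ be the stripe dictionary of the filters $g_i/\sqrt n$. For a small absolute $c_*>0$, let $\mathcal B$ be the event that some $x$ satisfies
\begin{equation}\label{eq:bad}
\|x\|_2<1,\qquad\|x\|_1<\sqrt s,\qquad\|x^\circ\|_2>\tfrac1{16},\qquad\|\Omega_gx\|_2<c_* .
\end{equation}
Outside $\mathcal B$, homogeneity gives \eqref{eq:stripe} for $\Omega_g$, with $\frac1{16}$ in place of $\frac14$. All the ratios $\|g_i\|_2/\sqrt n$ lie in $[\frac12,2]$ except with probability $2me^{-cn}$. Rescaling each $x_i$ then gives \eqref{eq:stripe} for the filters $g_i/\|g_i\|_2$.

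Put $M=2n$ and $L=128^{-2}n/s$. We may assume that $L/\log(mM)$ is as large as we wish. It suffices to prove that $\beta=\Pr(\mathcal B)<e^{-\rho L}$ for some absolute $0<\rho\le1$. Suppose the contrary.

From now on $g$ is \emph{conditioned on $\mathcal B$}, and $x=x(g)$ is the first rational solution of \eqref{eq:bad} in a fixed enumeration. Let $g'$ be an independent standard Gaussian array, and set
\[
g^+=(g'+g)/\sqrt2,\qquad g^-=(g'-g)/\sqrt2 .
\]
The pair $(g^+,g^-)$ has density at most $1/\beta$ with respect to the standard Gaussian law.

We will build a test vector from $g^+$ and a small amount of further information. It will correlate with $\Omega_{g^+}x$ but not with $\Omega_{g^-}x$, although these two vectors nearly coincide.

\subsection{Choosing the Frequencies}

Regard each $x_i$ as a function on $\Z_M$. Write $\chi_j(t)=e^{2\pi\mathrm ijt/M}$, and let hats denote the unitary Fourier transform. Define
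\[
\phi(r)=(1-|r-h|/h)_+,\qquad\phi_u=\phi(\cdot+u),\qquad\phi_{\rm av}=\frac1n\sum_{u=0}^{n-1}\phi_u .
\]
The window $\phi$ is supported in $[0,n)$. It is a translate of a positive definite function with maximum $1$, so $\phi=\sum_vc_v\chi_v$ with $\sum|c_v|=1$. For $|t|\le h$ we have $\phi_{\rm av}(t)\ge(h-1)/(2n)\ge\frac18$.

For any filter array $z$, let $Y_j(z)$ be the $j$th Fourier coefficient of $\phi\cdot\Omega_zx$. Explicitly,
\begin{equation}\label{eq:Y}
Y_j(z)=\frac1{\sqrt M}\sum_{i,t}x_i(t)\psi_j^{i,t}(z),\qquad
\psi_j^{i,t}(z)=\frac1{\sqrt n}\sum_uz_i(u)\phi(t+u)\overline{\chi_j(t+u)} .
\end{equation}
By Jensen's inequality,
\[
\E\left[|Y_j(g')|^2\,\middle|\,g\right]=\frac1n\sum_{i,u}|\widehat{x_i\phi_u}(j)|^2\ \ge\ \sigma_j^2:=\sum_i|\widehat{x_i\phi_{\rm av}}(j)|^2 ,
\]
and $\sum_j\sigma_j^2\ge128^{-2}$.

Consider $H=\sum_i\pm x_i\phi_{\rm av}$ with random signs. The mean of $|\hat H(j)|^2$ is $\sigma_j^2$, and that of $|\hat H(j)|^4$ is at most $3\sigma_j^4$. Omitting the indices with $\sigma_j=0$, we can therefore fix signs such that
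\[
\|H\|_2^2-\tfrac16\sum_j|\hat H(j)|^4/\sigma_j^2\ge\tfrac12\cdot128^{-2}.
\]
As $\|H\|_1\le\sqrt s$, Theorem \ref{thm:desc} applies to $f=\sqrt MH/\|H\|_2$. Its coefficients satisfy $|a_j|\le\sqrt2|\hat H(j)|/\|H\|_2$. We obtain records $\omega_\ell$ and sets $\Lambda_\ell$, all functions of $g$.

Put $b_j=\eta_\ell$ on $\Lambda_\ell$, and $b_j=0$ elsewhere. Since $b_j\le2|a_j|$, we have $c_0\le\sum b_j^2\le4$ and $\sum b_j^4/\sigma_j^2\le C$. H\"older's inequality
\[
\sum b_j^2\le\Big(\sum b_j\sigma_j\Big)^{2/3}\Big(\sum b_j^4/\sigma_j^2\Big)^{1/3}
\]
then gives $\sum b_j\sigma_j\ge c$.

Given $g$, the variable $Y_j(g')$ is a centered Gaussian, so by symmetry $\E[|Y_j(g^+)|\mid g]\ge c\sigma_j$. Choose $\zeta_j\in\{\pm1,\pm\mathrm i\}$ with $\re\bar\zeta_jY_j(g^+)\ge|Y_j(g^+)|/\sqrt2$. Then
\begin{equation}\label{eq:signal}
\E\re\sum_jb_j\bar\zeta_jY_j(g^+)\ge c_2,
\end{equation}
where $c_2>0$ is absolute and does not depend on $\rho$ or $c_*$.

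\subsection{A Test Vector That Correlates With $g^+$}

Let $\xi_{\ell j}$ be independent Bernoulli variables with a small mean $\alpha$, independent of $(g,g')$. An observer knows $g^+$ and visits the pairs $(\ell,j)$ in lexicographic order. At the start of level $\ell$, it learns $\omega_\ell$. At a pair with $j\in\Lambda_\ell$, it first computes the conditional expectation $P_j$ of $\zeta_j$ given what it knows, and then it learns $\xi_{\ell j}\zeta_j$.

Put $y_j=b_jP_j$, with $y_j=0$ off the sets $\Lambda_\ell$. Then $|y_j|\le b_j$ and $\|y\|_2\le2$.

The quantities $X_j=\xi_{\ell j}\zeta_j-\alpha P_j$, taken to be zero at the other pairs, are martingale differences for the observer, and $|X_j|\le2$. Since $\xi_{\ell j}$ is independent of $g$, $g'$ and the earlier $\xi$'s,
\begin{equation}\label{eq:innov}
\alpha\,\E\re\sum_j(b_j\bar\zeta_j-\bar y_j)Y_j(g^+)=\E\re\sum_jb_j\bar X_jY_j(g^+)\le L^{-1/2}\,\E\max_{i,t}|\mathcal M_{i,t}| .
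\end{equation}
Here $\mathcal M_{i,t}=\re\sum_jb_j\bar X_j\psi_j^{i,t}(g^+)$, and we used \eqref{eq:Y} and $\|x\|_1/\sqrt M\le L^{-1/2}$.

Put $V_{i,t}=\sum_jb_j^2|\psi_j^{i,t}(g^+)|^2$. Hoeffding's lemma, applied step by step, gives $\E\exp(\pm\lambda\mathcal M_{i,t}-2\lambda^2V_{i,t})\le1$. Hence, for $\lambda>0$,
\begin{equation}\label{eq:max}
\E\max|\mathcal M_{i,t}|\le\lambda^{-1}\log(2mM)+2\lambda\,\E\max V_{i,t}.
\end{equation}

We claim that $\E\max V_{i,t}\le C$. For a fixed set $\Lambda$, the quadratic form $q_\Lambda^{i,t}=\sum_{j\in\Lambda}|\psi_j^{i,t}|^2$ has trace at most $|\Lambda|$. By Parseval, its operator norm is at most $M/n=2$. So $\exp(q_\Lambda^{i,t}/8-|\Lambda|/4)$ has standard Gaussian mean at most $1$.

Fix $\ell$, and sum these functions over $i,t$ and all records $\omega_{\le\ell}$, with weights $e^{-|\omega_{\le\ell}|}/(mM)$ and with $\Lambda$ the decoded set. Evaluated at $g^+$, the sum has mean at most $1/\beta$. Taking logarithms and using Jensen's inequality,
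\[
\E\max_{i,t}q_{\Lambda_\ell}^{i,t}(g^+)\le2\E|\Lambda_\ell|+8\E|\omega_{\le\ell}|+8\log(mM/\beta).
\]
Multiplying by $\eta_\ell^2$ and summing over $\ell$ proves the claim.

Now take $\lambda=\sqrt{\log(mM)}$ in \eqref{eq:max}. With \eqref{eq:signal} and \eqref{eq:innov}, this gives
\begin{equation}\label{eq:plus}
\E\re\sum_j\bar y_jY_j(g^+)\ge c_2-C\alpha^{-1}\sqrt{\log(mM)/L}.
\end{equation}

\subsection{The Test Vector Does Not Correlate With $g^-$}

We bound the effect of the selection by the information it uses, in the spirit of \cite{RZ}. The tool is Talagrand's transportation inequality \cite{T96}: any law $\mathsf P$ on a Euclidean space has a coupling $(Z,Z')$ with the standard Gaussian law $\mathsf G$ such that $\E\|Z-Z'\|_2^2\le2\KL(\mathsf P\|\mathsf G)$.

Let $\Theta_\ell$ be everything the observer has learned through level $\ell$, apart from $g^+$. Each disclosed symbol has entropy at most $\alpha\log(4e/\alpha)$, even after conditioning on the past. By \eqref{eq:desc} and $\log(1/\beta)\le\rho L$, the Shannon entropies $\mathsf H(\Theta_\ell)$ satisfy
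\begin{equation}\label{eq:J}
\sum_\ell\eta_\ell^2\big(\mathsf H(\Theta_\ell)+\log(1/\beta)\big)\le J:=2\rho+6\alpha\log(4e/\alpha).
\end{equation}

Extend each filter of $g^-$ to a complex function $\tilde g_i$ on $\Z_M$. Do so by filling the missing real parts, and all imaginary parts, with fresh standard Gaussians. Define $Y_j(\tilde g)$ by \eqref{eq:Y}, with $u$ ranging over $\Z_M$. The new entries are centered and independent of $(x,y)$, so $\E\sum\bar y_jY_j(g^-)=\E\sum\bar y_jY_j(\tilde g)$. Moreover,
\begin{equation}\label{eq:diag}
Y_j(\tilde g)=\sqrt2\sum_vc_v\sum_i\hat x_i(j-v)\,\hat{\tilde g}_i(j-v).
\end{equation}

Fix $v$, and let $Z_j=(\hat{\tilde g}_i(j-v))_{i\le m}\in\mathbb C^m=\mathbb R^{2m}$. The pair $(g^+,Z)$ has density at most $1/\beta$ with respect to the standard Gaussian law. Conditioning on $\Theta_\ell$ increases the mean relative entropy by at most $\mathsf H(\Theta_\ell)$, so
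\[
\E\,\KL\big(\mathrm{Law}(Z\mid g^+,\Theta_\ell)\,\big\|\,\mathsf G\big)\le\log(1/\beta)+\mathsf H(\Theta_\ell).
\]
The sets $\Lambda_1,\dots,\Lambda_\ell$ are disjoint and determined by $\Theta_\ell$. By the chain rule, the same bound holds for the law of $Z_{\Lambda_\ell}$ given $g^+$, $\Theta_\ell$ and $Z_{\Lambda_1},\dots,Z_{\Lambda_{\ell-1}}$.

Apply the transportation inequality to this conditional law, with fresh randomness at each level. We obtain vectors $Z'_{\Lambda_\ell}$ such that, by \eqref{eq:J},
\[
\E\sum_jb_j^2\|Z_j-Z'_j\|_2^2\le2J .
\]
Each $Z'_{\Lambda_\ell}$ is standard Gaussian given $g^+$, $\Theta_\ell$ and the earlier blocks of $Z$ and $Z'$. The restriction of $y$ to $\Lambda_\ell$ is determined by this conditioning.

Split $Z_j=Z'_j+(Z_j-Z'_j)$ in the sum $\sum_j\bar y_j\sum_i\hat x_i(j-v)Z_{j,i}$. By Cauchy--Schwarz and $\|x\|_2\le1$, the second part has expected modulus at most $\sqrt{2J}$. The first part has modulus at most
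\[
L^{-1/2}\max_{i,t}\Big|\sum_j\bar y_j\,\overline{\chi_{j-v}(t)}\,Z'_{j,i}\Big| .
\]
The real and imaginary parts of each of these sums are martingales in $\ell$, with conditionally Gaussian increments of total variance at most $4$. The expected maximum is therefore at most $C\sqrt{\log(mM)}$. Summing over $v$ in \eqref{eq:diag} gives
\begin{equation}\label{eq:minus}
\E\re\sum_j\bar y_jY_j(g^-)\le C\sqrt J+C\sqrt{\log(mM)/L}.
\end{equation}

\subsection{The Contradiction}

By linearity, $Y_j(g^+)-Y_j(g^-)=\sqrt2\,Y_j(g)$. By Parseval and \eqref{eq:bad}, $\sum_j|Y_j(g)|^2<c_*^2$. Subtracting \eqref{eq:minus} from \eqref{eq:plus} and using $\|y\|_2\le2$ gives
\[
2\sqrt2\,c_*\ge c_2-C\sqrt J-C\alpha^{-1}\sqrt{\log(mM)/L}.
\]
Take $c_*=c_2/6$. Choose $\alpha$ and $\rho$ so that $C\sqrt J\le c_2/4$, and then require $L/\log(mM)$ to be so large that the last term is at most $c_2/4$. The inequality now fails, and Theorem \ref{thm:stripe} follows. \hfill$\square$

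\section{On the Limits of Recovery}

\begin{proof}[Proof of Theorem \ref{thm:limits} a)]
The atoms at $n$ consecutive positions form a $(2n-1)\times mn$ matrix, for which BP recovers every $k$-sparse vector. Any $2n$ of its columns are dependent, so $k<n$. This settles $m\le3$.

If BP with an $a\times b$ matrix recovers every $2r$-sparse vector, then $a\ge r\log(b/(4r))/\log9$ \cite[Theorem 10.11]{FR}. Taking $r=\lfloor k/2\rfloor\ge k/3$ gives $2n\ge ck\log(m/2)$, which settles $m\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits} b)]
We use van der Waerden's theorem, as was done for Laurent operators in \cite{HKW}. Only the first two filters are involved, and $\chi_j$ now denotes a character of $\Z_N$. For each $j$, choose $v(j)\in\mathbb C^2$ with $\|v(j)\|_1=1$ such that the code $t\mapsto v(j)\chi_j(t)$ lies in the kernel of $D$. This is one linear equation in two unknowns.

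Let $R=\lceil10/\theta^2\rceil$. Partition the $\ell_1$ unit sphere of $\mathbb C^2$ into finitely many cells of diameter at most $1/(40R)$, and colour $j$ by the cell of $v(j)$. Put $q_0=\lceil N/n\rceil$. There is $W=W(\theta)$ such that $q_0,2q_0,\dots,Wq_0$ contains a monochromatic progression $\{a+rq:|r|<R\}$. For $n>2W/\theta$, the ratio $\alpha=q/N$ satisfies $1/n\le\alpha\le\theta$ and $R\alpha<1$.

Consider the kernel vector
\[
\Delta(t)=\sum_{|r|<R}(1-|r|/R)\,v(a+rq)\chi_{a+rq}(t).
\]
At each $t$, it is within $\frac1{40}$ in $\ell_1$ of $v(a)\chi_a(t)K(\alpha t)$, where $K\ge0$ is the Fej\'er kernel of order $R$. The mean of $K(\alpha t)$ over $\Z_N$ is $1$. Outside $T=\{t:\operatorname{dist}(\alpha t,\Z)\le\theta\}$ we have $K(\alpha t)\le1/(4R\theta^2)\le\frac1{40}$.

So the real or the imaginary part $\Delta'$ of $\Delta$ has $\|\Delta'\|_1\ge\frac{39}{80}N$ and $\|\Delta'_{T^c}\|_1\le N/20$. The codes $\Delta'_T$ and $-\Delta'_{T^c}$ have the same image, and the second has smaller $\ell_1$ norm. Thus BP fails on $\Delta'_T$.

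A window of $2n-1$ positions contains at most $(2n\alpha+2)(2\theta/\alpha+1)\le12\theta n$ points of $T$. Hence $\|\Delta'_T\|_{0,\infty}\le24\theta n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits} c)]
We may assume $k\le n$. Fix a small $\tau>0$, and write $d_1=g/\|g\|_2$ with $g\in\mathbb R^n$ standard Gaussian. Expand $g=\sum_{j\in\Z_n}\xi_jf_j$, where $f_j(u)=n^{-1/2}e^{2\pi\mathrm iju/n}$ on $[0,n)$. The $\xi_j$ with $0<j<n/2$ are independent complex Gaussians with $\E|\xi_j|^2=1$.

Split these indices into blocks of length $2R+1$, with $R=\lfloor c_\tau\log n\rfloor$. Call a block \emph{quiet} if $|\xi_j|\le\tau$ throughout it. For small $c_\tau$, each block is quiet with probability between $n^{-1/2}$ and $\frac12$. So a quiet block exists with probability tending to one.

Condition on the first quiet block having center $j_0$. The $\xi_j$ remain orthogonal in $L^2$, since their phases are unaffected. Their second moments are at most $2$ everywhere, and at most $\tau^2$ in that block.

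Let $x(t)=k^{-1/2}e^{2\pi\mathrm ij_0t/n}$ on $[0,k)$, and let $*$ denote convolution on $\Z$. Parseval gives $\sum_j\|f_j*x\|_2^2=n$. Summing a geometric series gives $\|f_j*x\|_2^2\le n^2/(2k|j-j_0|^2)$ for $j\ne j_0$, with the distance taken in $\Z_n$. The conditional mean of $\|g*x\|_2^2/n$ is thus at most $\tau^2+2n/(kR)$. This is at most $2\tau^2$ when $k\ge C_\tau n/\log n$.

By Markov's inequality, $\|d_1*x\|_2\le C\tau$ with probability at least $0.9$ for large $n$. Let $\Gamma$ be the larger of the real and imaginary parts of $x$, placed on the first filter, with $N=2n$. Take $Y=0$ and $\varepsilon=\|D\Gamma\|_2\le C\tau$, and let $T$ be the support of $\Gamma$. Then $\hat\Gamma=0$, while
\[
\frac1N\sum_p\|\gamma_p\|_2\ge\frac{2n-1}{2n}\,\|\Gamma\|_2\ge\frac12 .
\]
For $\tau$ small in terms of $A$, this contradicts \eqref{eq:stable} with $C=A$.
\end{proof}

\end{document}
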